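\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\def\u{\mathbf{u}}
\def\ez{\mathbf{e}_z}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\newcommand{\worst}[1]{\left\langle #1\right\rangle}

\title{The optimal scale invariant energy bound for the miscible Rayleigh--Taylor instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast two miscible, incompressible, inviscid fluids can release potential energy, uniformly in the P\'eclet number. The constant $1/(24(1-A^2))$ in the bound of Kalinin, Menon and Wu is approached by classical solutions of the equations with diffusion, and the mean density of these solutions follows the optimal rarefaction wave. Sharpness was previously known only for weak solutions without diffusion. We also improve the perimeter bound by the factor $2\pi/3$, the entropy bound at high Atwood number, and the late-time energy bound from $t^3$ to $t^2$.
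\end{abstract}

\subsection*{Keywords.} Rayleigh--Taylor instability, sharp bounds, hydrostatic limit, least action.

\section{Introduction}

When a fluid of density $\rho_+$ lies above a fluid of density $\rho_-\in(0,\rho_+)$, gravity drives them through each other. The resulting mixing zone has a height of order $Agt^2$, where $A=(\rho_+-\rho_-)/(\rho_++\rho_-)$ is the Atwood number. Kalinin, Menon and Wu~\cite{KMW} proved upper bounds with this scaling for miscible fluids. Their constants are far above the measured ones, and they left the sharp bound as an open problem.

Gebhard and Kolumb\'an~\cite[Corollary 1.3]{GK}, building on~\cite{GKS}, showed by convex integration that the energy bound of~\cite{KMW} is sharp for weak solutions of the \emph{immiscible} equations. This does not decide the miscible problem, since those solutions are not known to be limits of classical ones. The distinction matters. In the Saffman--Taylor problem the corresponding bound is also sharp without diffusion, yet an arbitrarily small diffusivity is expected to lower it, and provably does so in a reduced model~\cite{MO}.

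We show that diffusion does not lower the Rayleigh--Taylor bound, in the class of data whose initial energies are small compared with the energy to be released. Our examples are classical solutions that consist of slender fingers.

\subsection{The main model}

The model of~\cite{KMW} is the case $\kappa=1$ of
\begin{align}
&\rho_t+\u\cdot\nabla\rho=\kappa\Delta\rho,\qquad \nabla\cdot\u=0,\label{eq:mass}\\
&\rho(\u_t+\u\cdot\nabla\u)-\kappa\nabla\rho\cdot\nabla\u+\nabla p+\rho g\ez=0.\label{eq:mom}
\end{align}
The position is $x=(y,z)\in(\R/L\mathbb Z)^{d-1}\times\R$, with $d\ge2$. We take $\kappa=1$ unless another value is specified, so that $L$ measures the P\'eclet number. The reference state is $\u=0$, $\rho=\rho_0(z)$, where $\rho_0=\rho_\pm$ for $\pm z>0$. As in~\cite{KMW}, classical solutions satisfy $\rho_-\le\rho\le\rho_+$, have finite energies, and decay fast enough as $|z|\to\infty$ to justify integration by parts.

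The construction has three steps. We first find an explicit hydrostatic flow of two opposing streams that follows the optimal profile (Section~\ref{sec:riemann}). We then correct it to a smooth flow of small period $\delta$ that solves the equations with $\kappa=0$ up to a high power of $\delta$ (Section~\ref{sec:layers}). The initial value problem cannot be used to remove the error, because the Kelvin--Helmholtz instability may amplify it by $e^{C/\delta}$; see~\cite{HN} for the related ill-posedness of the hydrostatic equations. So we prescribe the initial and final positions of the particles instead, and leave the initial velocity free (Section~\ref{sec:endpoint}). Diffusion is added last.

The endpoint problem is coercive when the Hessian of the pressure is not too large from above. This criterion goes back to Brenier~\cite{Br89}. It was recently used to select initial data in the constructions of singularities for the Euler equations~\cite{OA,Zh,ABC}. Our fingers violate the criterion at their edges. The main new estimate, Lemma~\ref{lem:coercive}, shows that the shear there restores coercivity.

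\section{The main results}

\subsection{Bulk quantities and notation}

Let $\bar f(z)$ be the average of $f$ in $y$, and let $\fint f=\int_\R\bar f\,dz$. Put
\[
[\rho]=\rho_+-\rho_-,\qquad \chi=\frac{\rho_+-\rho}{[\rho]},\qquad s=\bar\chi,\qquad s_0=\mathbf 1_{z<0}.
\]
The released potential energy, kinetic energy, mixing entropy and perimeter are
\begin{align*}
E_p&=g\int_\R(s-s_0)z\,dz,& E_k&=\frac1{2[\rho]}\fint\rho|\u|^2,\\
H&=\fint\chi(1-\chi),& P&=\fint|\nabla\chi|.
\end{align*}
We also set
\[
c_*=\frac{A^2g^3}{24(1-A^2)},\qquad t_*=t_*(t)=\left(\frac{E_p(0)+E_k(0)+gt}{c_*}\right)^{1/4}.
\]

For a single solution, the three upper limits bounded in~\cite[Theorem 1]{KMW} are zero (see Theorem~\ref{thm:cross}). The content of those bounds is their uniformity in $L$, so we measure the worst case. Let $\mathcal S(t,\eta)$ be the set of classical solutions on $[0,t]$, with any period $L$, such that $E_p(0)+E_k(0)\le\eta\,g(Agt^2)^2$. For a bulk quantity $Q$ define
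\[
\worst{Q}=\lim_{\eta\downarrow0}\ \limsup_{t\to\infty}\ \sup_{\mathcal S(t,\eta)}Q(t).
\]

\subsection{Uniform bounds and their sharpness}

\begin{Theorem}\label{thm:main}
Every classical solution satisfies, for $t>0$,
\begin{equation}\label{eq:alltime}
\max\{E_p(t),E_k(t)\}\le c_*(t+t_*)^4,\qquad \int_0^tP^2\le\frac{E_p(t)}g.
\end{equation}
Moreover, for every $d\ge2$ and $0<A<1$,
\begin{align}
\worst{\frac{E_p}{g(Agt^2)^2}}&=\frac1{24(1-A^2)},\label{eq:E}\\
\worst{\frac H{Agt^2}}&\le\min\left\{\frac1{6\sqrt{1-A^2}},\ \Big(48(1-A^2)\big(1+\sqrt{1-A^2}\big)\Big)^{-1/3}\right\},\label{eq:H}\\
\worst{\frac1{(Agt^2)^2}\int_0^tP^2}&\le\frac1{24(1-A^2)}.\label{eq:P}
\end{align}
\end{Theorem}

The upper bound in~\eqref{eq:E} is that of~\cite{KMW}. The equality comes from the next theorem. Define
\begin{equation}\label{eq:wave}
s_*(\zeta)=\frac1{2A}\left(\sqrt{\frac{1-A^2}{1+4A\zeta}}-1+A\right),\qquad -\frac1{2(1+A)}\le\zeta\le\frac1{2(1-A)},
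\end{equation}
with $s_*=1$ to the left of this interval and $s_*=0$ to the right.

\begin{Theorem}\label{thm:sharp}
Let $0<\eta<1$. There are $L_0$ and $T_0$, depending on $\eta$, $A$ and $g$, with the following property. For every $L\ge L_0$, the system \eqref{eq:mass}--\eqref{eq:mom} has a classical solution on $[0,T]$, $T=T_0\sqrt L$, such that
\[
\rho(\cdot,0)=\rho_0\ \text{ for }|z|\ge\eta AgT^2,\qquad E_p(0)+E_k(0)\le\eta\,g(AgT^2)^2,
\]
and, for all $t\in[\eta T,T]$,
\[
\left|\frac{E_p(t)}{c_*t^4}-1\right|\le\eta,\qquad \sup_z\left|s(z,t)-s_*\Big(\frac z{Agt^2}\Big)\right|\le\eta.
\]
\end{Theorem}

\begin{Remark}
In~\cite{KMW} the constant in~\eqref{eq:P} is $\pi/(36(1-A^2))$. The second inequality in~\eqref{eq:alltime} is an equality for the flat diffusing front, for which $P=1$ and $E_p=gt$. The first entry in~\eqref{eq:H} is what the argument of~\cite{KMW} gives, although it is printed there with $12$ in place of $6$. The second entry lowers the growth as $A\to1$ from $(1-A)^{-1/2}$ to $(1-A)^{-1/3}$. We do not claim that \eqref{eq:H} or \eqref{eq:P} is optimal.
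\end{Remark}

\begin{Remark}
The data in Theorem~\ref{thm:sharp} are small relative to the scales at time $T$. They are not small in diffusive units. The initial velocity is small in energy, but it contains thin jets and is not claimed to be small pointwise. Whether~\eqref{eq:E} persists for data at rest, or for initial energies bounded independently of $t$, remains open. The data are also finely tuned, so the theorem says nothing about typical mixing rates.
\end{Remark}

\subsection{The crossover at fixed period}

\begin{Theorem}\label{thm:cross}
Every global classical solution satisfies
\[
\limsup_{t\to\infty}\frac{E_p(t)}{t^2}\le\frac{A^2g^3L^4}{96\pi^4(1-A)^2}.
\]
Consequently $H=O(t)$ and $\int_0^tP^2=O(t^2)$.
\end{Theorem}

The bounds in~\cite[Theorem 2]{KMW} are $E_p=O(t^3)$ and $H=O(t^{3/2})$.

\section{The Riemann problem and a two-stream flow}\label{sec:riemann}

The flux function of~\cite{KMW} is
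\[
F(s)=\frac{[\rho]\,s(1-s)}{\rho_+s+\rho_-(1-s)},\qquad \max F=\frac A{1+\sqrt{1-A^2}}.
\]
The function $s_*(z/(Agt^2))$ is the rarefaction wave of $s_t+\frac12gt\,F(s)_z=0$ with data $s_0$. Its edges are half of those stated in~\cite{KMW}, as was noted in~\cite{GK}. We now realize this wave, with rounded corners, by two streams that share one pressure. A flow of this kind without gravity, due to Duchon and Robert, is discussed in~\cite{Br10}. For the least action principle with gravity see~\cite{GHK}.

Let
\[
r=\frac{2\rho_+\rho_-}{\rho_++\rho_-},\qquad g_+=g\Big(\frac{\rho_+}r-1\Big)=\frac{Ag}{1-A},\qquad g_-=g\Big(1-\frac{\rho_-}r\Big)=\frac{Ag}{1+A}.
\]
Fix a smooth convex function $\Theta$ that vanishes on $(-\infty,0]$, is positive on $(0,\infty)$, and has $\Theta'=1$ on $[1,\infty)$. Put
\[
U=g_+\Theta(\tau),\quad V=g_-\Theta(\sigma),\quad \rho_1=r\Big(1-\frac{V'}g\Big),\quad \rho_2=r\Big(1+\frac{U'}g\Big).
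\]
Thus $\rho_1(\sigma)\in[\rho_-,r]$ equals $\rho_-$ for $\sigma\ge1$, and $\rho_2(\tau)\in[r,\rho_+]$ equals $\rho_+$ for $\tau\ge1$. On the half plane $t\ge3$ we use the coordinates $(\sigma,\tau)$ given by
\begin{equation}\label{eq:chart}
t=\sigma+\tau,\qquad z=\int_0^\tau U-\int_0^\sigma V.
\end{equation}
They are smooth global coordinates, because $\max(\sigma,\tau)\ge3/2$ and so $U+V>0$. At fixed $t$ we have $\partial_z=(U+V)^{-1}(\partial_\tau-\partial_\sigma)$.

The particles of stream 1 keep $\sigma$ fixed. They have density $\rho_1$, velocity $U$, and material derivative $D_1=\partial_\tau$. The particles of stream 2 keep $\tau$ fixed. They have density $\rho_2$, velocity $-V$, and material derivative $D_2=\partial_\sigma$. The volume fraction of stream 1 and the pressure gradient are
\[
\theta=\frac V{U+V},\qquad \Gamma^0=-\frac{g\rho_1\rho_2}r.
\]
Each stream conserves its volume, since $\theta\,|dz|=V(\sigma)\,|d\sigma|$ and $(1-\theta)\,|dz|=U(\tau)\,|d\tau|$ at fixed $t$. Each also obeys Newton's law:
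\begin{equation}\label{eq:newton}
\rho_1(U'+g)+\Gamma^0=0=\rho_2(-V'+g)+\Gamma^0.
\end{equation}
The pressure is decreasing and concave in $z$:
\begin{equation}\label{eq:concave}
\Gamma^0\le-g\rho_-,\qquad (U+V)\Gamma^0_z=-\rho_1U''-\rho_2V''\le0.
\end{equation}
Above the mixing zone ($\sigma\le0$) we have $\theta=0$ and $\Gamma^0=-g\rho_+$. Below it ($\tau\le0$) we have $\theta=1$ and $\Gamma^0=-g\rho_-$.

\begin{Lemma}[Energy and profile]\label{lem:base}
Let $e(t)$ be the kinetic energy of the two streams, normalized as $E_k$, and let $s^0=(\rho_+-\theta\rho_1-(1-\theta)\rho_2)/[\rho]$. For $t\ge3$,
\[
e(t)=c_*t^4+O(t^3),\qquad \sup_z\left|s^0-s_*\big(z/(Agt^2)\big)\right|=O(1/t).
\]
\end{Lemma}

\begin{proof}
We have $\Theta(\sigma)=\sigma+O(1)$ for $\sigma\ge0$, and $\rho_-g_+=\rho_+g_-=g[\rho]/2$. Hence
\[
e(t)=\frac1{2[\rho]}\int_0^t(\rho_1VU^2+\rho_2UV^2)\,d\sigma=\frac{g\,g_+g_-}{24}\,t^4+O(t^3).
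\]
In the mixing zone put $\lambda=\sigma/t\in[0,1]$ and $\zeta=z/(Agt^2)$. Up to errors $O(1/t)$,
\[
s^0=\theta=\frac{(1-A)\lambda}{1+A-2A\lambda},\qquad 1+4A\zeta=\frac{(1+A-2A\lambda)^2}{1-A^2}.
\]
Eliminating $\lambda$ gives~\eqref{eq:wave}, and $s_*$ is Lipschitz. Outside the mixing zone, $s^0$ is $0$ above and $1$ below.
\end{proof}

\section{Differential inequalities for energy and entropies}\label{sec:ineq}

Let $w=\u\cdot\ez$ and $q=\overline{\chi w}$. Then $\bar w=0$ and $s_t+q_z=s_{zz}$. We use four facts from~\cite{KMW}. The energy balance \cite[Lemma 1]{KMW}, written for general $\kappa$, is
\begin{equation}\label{eq:balance}
\dot E_k=g\int q\,dz,\qquad \dot E_p=\dot E_k+\kappa g.
\end{equation}
The proofs of \cite[Lemmas 2 and 3]{KMW} give, at each height,
\begin{equation}\label{eq:flux}
q^2\le F(s)\,\overline{\rho w^2}/[\rho].
\end{equation}
Next, let $h\in C^2(0,1)\cap W^{1,2}(0,1)$ be concave, with $0\le h(s)\le C\min(s,1-s)^\alpha$ for some $\alpha>1/2$. By the proof of \cite[Lemma 4]{KMW}, Jensen's inequality and \cite[Theorem 3]{KMW},
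\begin{gather}
\frac d{dt}\fint h(\chi)=-\fint h''(\chi)|\nabla\chi|^2,\label{eq:entropy}\\
\fint h(\chi)\le\int h(s)\,dz\le\Big(2\int_0^1h'^2\Big)^{1/2}\Big(\frac{E_p}g\Big)^{1/2}.\label{eq:interp}
\end{gather}
The constant $2\int_0^1h'^2$ equals $8A^2/(3(1-A^2))$ for $h=F$, and $2/3$ for $h=s(1-s)$.

\begin{Lemma}[Energy]\label{lem:energy}
Fix $t>0$ and let $t_*=t_*(t)$. Then $E_p(t')$ and $E_k(t')$ are at most $c_*(t'+t_*)^4$ for $0\le t'\le t$.
\end{Lemma}

\begin{proof}
Let $\mathcal E(t')=c_*t_*^4+g\int_0^{t'}\!\int q\,dz$. By~\eqref{eq:balance}, $\mathcal E$ is positive and dominates both energies on $[0,t]$. By \eqref{eq:flux} and \eqref{eq:interp},
\[
\dot{\mathcal E}\le g(2E_k)^{1/2}\Big(\int F(s)\,dz\Big)^{1/2}\le4c_*^{1/4}\mathcal E^{3/4}.
\]
Integrating the inequality for $\mathcal E^{1/4}$ gives the claim.
\end{proof}

\begin{Lemma}[Perimeter]\label{lem:per}
We have $\int_0^tP^2\le E_p(t)/g$.
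\end{Lemma}

\begin{proof}
Take for $h$ the Gaussian isoperimetric function, familiar from~\cite{Bo}. It is the standard normal density composed with the normal quantile function, and it satisfies $hh''=-1$ and $\int_0^1h'^2=1$. Put $\Phi=\fint h(\chi)$. By the Cauchy--Schwarz inequality and~\eqref{eq:entropy},
\[
P^2\le\fint h(\chi)\ \fint\frac{|\nabla\chi|^2}{h(\chi)}=\Phi\dot\Phi.
\]
So $\int_0^tP^2\le\Phi(t)^2/2$, and \eqref{eq:interp} finishes the proof.
\end{proof}

\begin{Lemma}[Entropy]\label{lem:ent}
With $R=(4c_*\max F)^{1/3}(t+t_*)^2$,
\[
H(t)\le\frac R2+\frac{c_*t_*^4}{gR}.
\]
\end{Lemma}

\begin{proof}
Fix $t$, and hence $R$. Let $\phi(z)=\max(-R,\min(z,R))$ and $\mathcal J=\int(s-s_0)\phi\,dz$. Then $\mathcal J(0)\le E_p(0)/g$, and by~\eqref{eq:flux},
\[
\dot{\mathcal J}=\int_{-R}^Rq\,dz+s(-R)-s(R)\le2(R\,E_k\max F)^{1/2}+1.
\]
Lemma~\ref{lem:energy} gives $\mathcal J(t)\le c_*t_*^4/g+R^2/3$. Completing the square on each half line gives
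\[
s(1-s)\le(s-s_0)\phi/R+\tfrac14(1-|\phi|/R)^2.
\]
Therefore $H\le\mathcal J/R+R/6$.
\end{proof}

\section{A layered approximate solution}\label{sec:layers}

In this section and the next, $d=2$ and $I=[3,t_1]$ is a fixed interval. Constants may depend on $t_1$ unless we say otherwise. We describe the fluid as a stack of layers, each of which is a graph over the $z$ axis. A particle is labelled by its layer $b\in\T=\R/\mathbb Z$ and by $a\in\R$, which at leading order is its height at $t=3$. All data below are even in $b$.

\subsection{Interpolating between the streams}

Let $a_+$ and $a_-$ be the heights at $t=3$ where $\sigma=-1$ and $\tau=-1$, respectively. Let $\Xi_i(a)$ be the height at $t=t_1$ of the particle $a$ of stream $i$. Both $\rho_i$ are nondecreasing in $a$.

We modify stream 1 for $a>a_+$, where it has no volume. We do this smoothly, so that $\rho_1$ stays nondecreasing and equals $\rho_+$ for $a\ge a_++1$, and so that $\Xi_1'>0$ and $\Xi_1(a)=a$ for large $a$. We modify stream 2 in the same way for $a<a_-$, with $\rho_2=\rho_-$ for $a\le a_--1$.

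Choose smooth even probability densities $\varphi_1,\varphi_2$ on $\T$ and a smooth even $\beta:\T\to[0,1]$, with $\beta=1$ on $\supp\varphi_1$ and $\beta=0$ on $\supp\varphi_2$. Put
\[
\varrho(a,b)=\beta\rho_1+(1-\beta)\rho_2,\qquad \Xi(a,b)=\beta\Xi_1+(1-\beta)\Xi_2.
\]
Then $\varrho\in[\rho_-,\rho_+]$, and
\begin{equation}\label{eq:R0}
\varrho=\rho_\pm\quad\text{for }\pm a\ge R_0,\qquad\text{with $R_0$ independent of $t_1$.}
\end{equation}
Write $D$ for the time derivative at fixed $(a,b)$. Define $Z^0(t,a,b)$ by
\begin{equation}\label{eq:Z0}
\varrho(D^2Z^0+g)+\Gamma^0(t,Z^0)=0,\qquad Z^0|_{t=3}=a,\quad Z^0|_{t=t_1}=\Xi.
\end{equation}
Since $\Gamma^0$ is bounded and nonincreasing in $z$, this problem has a coercive, strictly convex action. It therefore has a unique solution, which is smooth in $(a,b)$ by the implicit function theorem. For large $|a|$ the solution is $Z^0=a$. Differentiating in $a$ gives
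\[
(-\varrho D^2-\Gamma^0_z)Z^0_a=-\varrho_a\Gamma^0/\varrho\ge0,
\]
so $Z^0_a>0$ by the maximum principle.

For $b\in\supp\varphi_i$, the function $Z^0$ does not depend on $b$. By~\eqref{eq:newton} and uniqueness, it coincides with stream $i$ wherever that stream was not modified. From now on $\rho_i$ and $D_i$ refer to these trajectories. We regard functions of $(t,a,b)$ also as functions of $(t,z,b)$, by inverting the height in $a$.

The volume carried by the labels will be $\mu\,da\,db$, where
\[
\mu=(1-\eps)\mu^0+\eps,\qquad \mu^0=\theta(3,a)\varphi_1(b)+(1-\theta(3,a))\varphi_2(b).
\]
Thus $\int_\T\mu\,db=1$ and $\mu\ge\eps$. Because each stream conserves its volume,
\begin{equation}\label{eq:h0}
h^0:=\mu^0/Z^0_a=\theta(t,z)\varphi_1+(1-\theta(t,z))\varphi_2.
\end{equation}

\subsection{The linearized hydrostatic problem}

Below, compact support refers to the variables $a$ and $z$. No boundary condition is imposed in time.

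\begin{Lemma}\label{lem:lin}
Let $f(t,a,b)$ and $G(t,z)$ be smooth and compactly supported, with $f$ even in $b$. There are smooth, compactly supported $Z'(t,a,b)$, even in $b$, and $\Gamma'(t,z)$ such that
\begin{equation}\label{eq:lin}
\varrho D^2Z'+\Gamma^0_z(t,Z^0)Z'+\Gamma'(t,Z^0)=f,\qquad \int_\T h^0Z'\,db=G.
\end{equation}
The integral is taken at fixed $(t,z)$.
\end{Lemma}

\begin{proof}
\emph{Step 1: reduction to one equation.} Let $f_i=\int f\varphi_i\,db$. Suppose that $\psi(t,z)$ is smooth, compactly supported, and solves
\begin{equation}\label{eq:psi}
\rho_1D_1^2((1-\theta)\psi)+\rho_2D_2^2(\theta\psi)+\Gamma^0_z\psi=f_0,
\end{equation}
where $f_0=f_1-f_2-\rho_1D_1^2G+\rho_2D_2^2G$. Put $\zeta_1=G+(1-\theta)\psi$ and $\zeta_2=G-\theta\psi$. Then
\[
\Gamma':=f_i-\rho_iD_i^2\zeta_i-\Gamma^0_z\zeta_i
\]
is the same for $i=1,2$. Solve the first equation of~\eqref{eq:lin} as an ODE in $t$. For its Cauchy data at $t=3$, take those of $\zeta_1$ and $\zeta_2$ along their streams, with weights $\beta$ and $1-\beta$. By uniqueness, $\int Z'\varphi_i\,db=\zeta_i$. The second equation then follows from~\eqref{eq:h0}.

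Where $\sigma<0$, equation~\eqref{eq:psi} is a linear ODE along stream 1. Where $\tau<0$, it is a linear ODE along stream 2. It therefore suffices to find a smooth solution on $\{\sigma,\tau>-1\}$. We then cut off its Cauchy data in $-1<\sigma<-1/2$ and in $-1<\tau<-1/2$, extend them by zero, and solve these ODEs.

\emph{Step 2: separation of variables.} On $\{\sigma,\tau>-1\}$ put $\psi=(U+V)\phi$. By~\eqref{eq:concave}, the terms of order zero cancel, and \eqref{eq:psi} becomes
\[
\mathcal A\phi:=\frac{V\phi_{\sigma\sigma}+2V'\phi_\sigma}{\rho_1(\sigma)}+\frac{U\phi_{\tau\tau}+2U'\phi_\tau}{\rho_2(\tau)}=\frac{f_0}{\rho_1\rho_2}.
\]
Let $R=t_1+2$ and $\mathcal O=\{(\sigma,\tau):1<\max(\sigma,\tau)<R\}$. The set $\{t\in I,\ \sigma,\tau\ge-1\}$ is compact in $\mathcal O$. Extend the right side from this set to $\tilde f\in C_c^\infty(\mathcal O)$.

For $0<\nu<1$ let $\mathcal A_\nu=\mathcal A+\nu(\partial_\sigma^2+\partial_\tau^2)$. The function $B=2e^R-e^\sigma-e^\tau$ is positive and bounded in $\mathcal O$, and $\mathcal A_\nu B\le-c<0$ there. Exhausting $\mathcal O$ by bounded domains gives a solution of $\mathcal A_\nu\phi^\nu=\tilde f$ with $\phi^\nu=0$ on $\partial\mathcal O$ and $|\phi^\nu|\le C$, uniformly in $\nu$.

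\emph{Step 3: uniform derivative bounds.} Where $\sigma,\tau>0$, elliptic estimates bound all derivatives locally, uniformly in $\nu$, up to the flat parts of the boundary. Now consider the half strip $\sigma<1/2$, $1<\tau<R$. For fixed $\nu$, all derivatives are bounded there by Schauder theory. Put $\alpha_2=V/\rho_1$ and $\alpha_1=2V'/\rho_1$. The function $\phi_k=\partial_\sigma^k\phi^\nu$ vanishes at $\tau=1$ and $\tau=R$, and solves
\[
\Big(\mathcal A_\nu+k\alpha_2'\partial_\sigma+\tbinom k2\alpha_2''+k\alpha_1'\Big)\phi_k=\partial_\sigma^k\tilde f+\sum_{j<k}c_{jk}(\sigma)\phi_j,
\]
with bounded $c_{jk}$ independent of $\nu$.

The coefficient of order zero vanishes for $\sigma\le0$. Hence there is $\sigma_k\in(0,1/2)$ such that the operator on the left maps $2e^R-e^\tau$ to a function below $-c/2$ on $\{\sigma<\sigma_k\}$. On $\sigma_k\le\sigma\le1/2$ we have the elliptic bounds. The maximum principle for bounded functions in a half strip now bounds $\phi_k$ uniformly in $\nu$, by induction on $k$. Since $U\ge c$ on the half strip, the equation for $\phi_k$, read as an ODE in $\tau$, also bounds all mixed derivatives.

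The half strip $\tau<1/2$ is treated in the same way. A subsequence of $\phi^\nu$ thus converges in $C^\infty_{\rm loc}(\mathcal O)$ to the required solution.
\end{proof}

\subsection{The expansion}

Let $\delta=\eps^M$, where the integer $M\ge1$ is chosen in Lemma~\ref{lem:coercive}. Consider a height function $Z(t,a,b)$ that is even in $b$, has $Z_a>0$, and equals $a$ for large $|a|$. Let $\hat a(t,z,b)$ be its inverse in $a$. In the variables $(t,z,b)$ define
\begin{align*}
h&=\mu/Z_a,& \mathcal C&=\int_\T\int_0^{\hat a}\mu\,da\,db-z,\\
Y&=b+\int_0^b(h-1-\mathcal C_z)\,db',& \Pi&=-\int_0^b\varrho\,h\,D^2Y\,db'.
\end{align*}
Since $\mathcal C_z=\int_\T h\,db-1$, the function $Y-b$ is odd and periodic in $b$. It follows that $\Pi$ is even and periodic. We consider the system
\begin{equation}\label{eq:system}
\varrho(D^2Z+g)+\Gamma(t,Z)+\delta^2(\Pi_z+\varrho\,Y_zD^2Y)=f,\qquad \mathcal C=0.
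\end{equation}

If $\mathcal C=0$, then $Y_b=h>0$. In that case $(a,b)\mapsto(y,z)=(\delta Y,Z)$ is a diffeomorphism onto
\[
\Omega=(\R/\delta\mathbb Z)\times\R,
\]
and its Jacobian has modulus $\delta\mu$, independent of time. It thus defines an incompressible flow $\u=(v,w)=(\delta DY,DZ)$, which transports the density $\rho=\varrho$. Put $p=\int_0^z\Gamma+\delta^2\Pi$. By the chain rule, \eqref{eq:system} says exactly that
\begin{equation}\label{eq:approx}
\rho(D\u+g\ez)+\nabla p=f\ez,\qquad D=\partial_t+\u\cdot\nabla.
\end{equation}
Here $\rho,w,p,f$ are even in $y$, and $v$ is odd.

\begin{Lemma}\label{lem:approx}
For every $N$ and all small $\eps$, there is a solution of~\eqref{eq:system} with
\[
Z=Z^0+O(\eps),\qquad \Gamma=\Gamma^0+O(\eps),\qquad f=O(\eps^N)
\]
in every $C^k$ norm. The functions $Z-a$, $\Gamma-\Gamma^0$ and $f$ have compact support, uniformly in $\eps$.
\end{Lemma}

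\begin{proof}
No expression in~\eqref{eq:system} involves division by $\mu$ or $h$. So if $Z$ and $\Gamma$ are polynomials in $\eps$ with leading terms $Z^0$ and $\Gamma^0$, both residuals $f$ and $\mathcal C$ are smooth in $\eps$ up to $\eps=0$. If the higher coefficients have compact support, then so do the residuals. They vanish at $\eps=0$ by \eqref{eq:Z0} and \eqref{eq:h0}.

Suppose that the residuals are $O(\eps^j)$. Adding $\eps^j(Z',\Gamma')$ changes their coefficients of $\eps^j$ by the two left sides of~\eqref{eq:lin}, the second with a minus sign. By Lemma~\ref{lem:lin} we can cancel these coefficients. After finitely many steps both residuals are $O(\eps^N)$.

Finally, replace $Z$ by $Z+\mathcal C(t,Z)$. By the definition of $\mathcal C$, the new height function satisfies the constraint exactly. The change in $f$ is $O(\eps^N)$.
\end{proof}

\section{The endpoint problem}\label{sec:endpoint}

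Let $(\rho,\u,p)$ be the approximate solution just constructed, with $N\ge2M$. Constants may depend on $M$ and $N$, but not on $\eps$. Call a field $\xi=(\xi_1,\xi_2)$ \emph{symmetric} if $\xi_1$ is odd and $\xi_2$ is even in $y$. We write $\|\cdot\|$ for the norm of $L^2(I\times\Omega)$.

\subsection{Coercivity}

\begin{Lemma}\label{lem:coercive}
There is an absolute constant $M$ such that the following holds for small $\eps$, with $c>0$ independent of $\eps$. Every smooth, symmetric, divergence-free field $\xi$ with $\xi,D\xi\in L^2$ that vanishes at $t=3$ and $t=t_1$ satisfies
\[
\iint\rho|D\xi|^2-\xi\cdot(\nabla^2p)\xi\ \ge\ c\|D\xi\|^2.
\]
\end{Lemma}

\begin{proof}
Let $K$ denote any bound of the form $C\eps^{-k}$, with $k$ independent of $M$ and $N$. Put
\[
S=\delta w_y,\qquad \omega=-DZ_a/Z_a,
\]
and let $\ell=Y_z$ be the slope of a layer, computed at fixed $b$. The map $(a,b)\mapsto(Y,Z)$ has bounded derivatives, and its Jacobian has modulus at least $\eps$. So in the variables $(t,y/\delta,z)$, the functions $\rho$, $v/\delta$, $w$, $\Pi$, $\ell$, $\omega$ and their derivatives up to order four are $O(K)$. In addition, $|\omega|\le C$. Integration along trajectories gives
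\begin{equation}\label{eq:poincare}
\|\xi\|\le C\|D\xi\|,\qquad \|D\xi_1\|\le C\|D\xi_1-\omega\xi_1\|.
\end{equation}

\emph{Step 1: the shear suppresses horizontal displacements.} We claim that
\begin{equation}\label{eq:shear}
\|S\xi_1\|^2\le K\delta\|D\xi\|^2.
\end{equation}
Both components of $\xi$ have zero mean in $y$: the first is odd, and $\xi$ is divergence free and square integrable. Hence $\xi=(-\psi_z,\psi_y)$, where $\psi$ has zero mean in $y$ and $\|\psi\|\le\delta\|\xi\|$. Put $\Psi=D\psi$. Then
\begin{equation}\label{eq:Psi}
\Psi_y=D\xi_2+v_y\xi_2-\delta^{-1}S\xi_1,\qquad \Psi_z=-D\xi_1+v_z\xi_2-w_z\xi_1.
\end{equation}
In particular, $\delta\|\Psi_y\|+\|\Psi_z\|\le K\|D\xi\|$. Multiply the first identity by $S\xi_1$ and integrate:
\[
\delta^{-1}\|S\xi_1\|^2=\iint S\xi_1(D\xi_2+v_y\xi_2)+\iint S\psi_z\Psi_y.
\]
Integration by parts gives
\[
\iint S\psi_z\Psi_y=\iint S\xi_2\Psi_z-\iint\psi\,(S_z\Psi_y-S_y\Psi_z).
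\]
Since $|S|+|S_z|+\delta|S_y|\le K$ and $\|\psi\|\le C\delta\|D\xi\|$, every term on the right sides is at most $K\|D\xi\|^2$. This proves~\eqref{eq:shear}.

\emph{Step 2: the Hessian.} By \eqref{eq:concave} and the definition of $p$,
\begin{equation}\label{eq:easy}
p_{zz}\le C\eps+K\delta^2,\qquad |p_{yz}|\le K\delta.
\end{equation}
The entry $p_{yy}$ need not be small. The first component of~\eqref{eq:approx} gives
\[
-p_{yy}=\rho\big(D(v_y)+v_y^2+S\,v_z/\delta\big)+(\delta\rho_y)\,Dv/\delta.
\]
We express $v_y$ and $\rho_y$ through $S$. Differentiating $DZ=w$ in $a$ gives $-\omega=w_z+\ell S$, that is,
\[
v_y=\omega+\ell S.
\]
Next, divide the second component of~\eqref{eq:approx} by $\rho$ and apply $\delta\partial_y$. Incompressibility gives $(Dw)_y=D(w_y)$, so
\[
DS=\Gamma\,\delta\rho_y/\rho^2+O(K\delta^2).
\]
Since $|\Gamma|\ge g\rho_-/2$, this can be solved for $\delta\rho_y$. Substituting, we obtain
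\begin{equation}\label{eq:pyy}
-p_{yy}=\rho(D\omega+\omega^2)+D(k_1S)+k_2S+O(K\delta^2),\qquad |k_1|+|k_2|\le K,
\end{equation}
where $k_1=\rho\ell+\rho^2Dv/(\delta\Gamma)$.

\emph{Step 3: conclusion.} Multiply~\eqref{eq:pyy} by $\xi_1^2$ and integrate by parts along the flow, using $D\rho=0$:
\begin{align*}
\iint\rho|D\xi_1|^2-p_{yy}\xi_1^2={}&\iint\rho|D\xi_1-\omega\xi_1|^2\\
&+\iint S\xi_1(k_2\xi_1-2k_1D\xi_1)+O(K\delta^2)\|\xi\|^2.
\end{align*}
By \eqref{eq:poincare}, \eqref{eq:shear} and \eqref{eq:easy}, the form in the lemma is at least
\[
(2c-C\eps-K\delta^{1/2})\|D\xi\|^2.
\]
The exponent in $K$ does not depend on $M$. So we can fix $M$ such that $K\delta^{1/2}\to0$ as $\eps\to0$.
\end{proof}

\subsection{An exact solution without diffusion}

From now on $M$ is fixed. We write $Q\lesssim Q'$ if $Q\le C\eps^{-k}Q'$ with $k$ independent of $N$.

Let $X(t):\Omega\to\Omega$ be the flow of $\u$ with $X(3)=\mathrm{id}$, and use the position at $t=3$ as the label. In these variables put
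\[
J=\nabla X,\qquad \mathsf H=(\nabla^2p)\circ X,\qquad \varrho=\rho(3),\qquad \mathbf f=(f\circ X)\ez.
\]
The flow $X$ is the map $(\delta Y,Z)$ at time $t$ composed with its inverse at time $3$. Hence any fixed number of derivatives of $J$, $J^{-1}$, $\mathsf H$ and $\varrho$ are $\lesssim1$, and those of $\mathbf f$ are $\lesssim\eps^N$. The constants in the Sobolev inequalities on $\Omega$ are also $\lesssim1$.

Let $\PP$ be the Leray projection and $\QQ=1-\PP$. These Fourier multipliers preserve symmetry, and $\QQ$ takes values in the gradients of functions periodic in $y$. Moreover,
\begin{equation}\label{eq:hodge}
\begin{aligned}
\|\PP\mathbf a\|_{H^8}&\le C(\|\mathbf a\|_{L^2}+\|\curl\mathbf a\|_{H^7}),\\
\|\QQ\mathbf a\|_{H^8}&\le C(\|\mathbf a\|_{L^2}+\|\dv\mathbf a\|_{H^7}).
\end{aligned}
\end{equation}
Define $\mathcal L\zeta=\PP J^T(\varrho\,\partial_t^2+\mathsf H)(J\zeta)$.

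\begin{Lemma}\label{lem:jacobi}
For each symmetric, divergence-free $\mathbf r\in L^2(I;H^8)$, there is a unique symmetric, divergence-free $\zeta\in H^2(I;H^8)$ with $\mathcal L\zeta=\mathbf r$ and $\zeta(3)=\zeta(t_1)=0$. It satisfies $\|\zeta\|_{H^2H^8}\lesssim\|\mathbf r\|_{L^2H^8}$.
\end{Lemma}

\begin{proof}
On the symmetric, divergence-free fields in $H^1_0(I;L^2)$, the operator $-\mathcal L$ has the bilinear form
\[
\mathcal B(\zeta,\zeta')=\iint\varrho\,(J\zeta)_t\cdot(J\zeta')_t-J\zeta'\cdot\mathsf HJ\zeta.
\]
Since $\det J=1$, the field $(J\zeta)\circ X^{-1}$ is divergence free. Lemma~\ref{lem:coercive} and density give $\|\zeta\|^2_{H^1L^2}\lesssim\mathcal B(\zeta,\zeta)$. This proves uniqueness.

For existence, apply the Lax--Milgram lemma on the subspace of spatial frequencies at most $n$. The solution satisfies $\|\zeta\|_{H^1L^2}\lesssim\|\mathbf r\|$. The operator $\Lambda=(1-\Delta)^4$ preserves this subspace, and Leibniz's rule gives
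\[
|\mathcal B(\zeta,\Lambda^2\zeta)-\mathcal B(\Lambda\zeta,\Lambda\zeta)|\lesssim\|\zeta\|_{H^1H^7}\|\zeta\|_{H^1H^8}.
\]
Testing with $\Lambda^2\zeta$ yields $\|\zeta\|_{H^1H^8}\lesssim\|\mathbf r\|_{L^2H^8}+\|\zeta\|_{H^1H^7}$. We remove the last term by interpolating between $L^2$ and $H^8$, and then let $n\to\infty$.

At each time, the same argument shows that $\PP\varrho J^TJ$ is invertible on divergence-free fields in $H^8$, with an inverse of norm $\lesssim1$. The equation then gives the bound on $\zeta_{tt}$.
\end{proof}

\begin{Lemma}\label{lem:euler}
If $N$ is large and $\eps$ is small, then \eqref{eq:mass}--\eqref{eq:mom} with $\kappa=0$ has a solution $(\rho^E,\u^E)$ on $I\times\Omega$ with $\rho^E(3)=\rho(3)$ and $\u^E,\ \rho^E-\rho(3)\in C(I;H^8)$. Its density and kinetic energy differ from those of $(\rho,\u)$ by at most $\eps$, uniformly.
\end{Lemma}

\begin{proof}
We look for the flow map in the form $X+\xi$, with $\xi$ in the space $\mathcal X$ of symmetric fields in $H^2(I;H^8)$. As in~\cite{EM}, the Lagrangian formulation loses no derivatives.

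Put $\mathcal N(\xi)=\xi_1(\partial_z\xi_2,-\partial_y\xi_2)$, so that $\dv\mathcal N(\xi)=\det\nabla\xi$. By the Piola identity,
\[
\det(J+\nabla\xi)=1+\dv\big(J^{-1}\xi+\mathcal N(\xi)\big).
\]
The flow therefore preserves area if $\xi=J(\zeta+\gamma)$, where $\dv\zeta=0$ and $\gamma=-\QQ\mathcal N(\xi)$.

The momentum equation holds if $(J+\nabla\xi)^T\varrho(X_{tt}+\xi_{tt}+g\ez)$ is a gradient. Let $\mathbf G=(\nabla p)\circ X$. By~\eqref{eq:approx}, $\varrho(X_{tt}+g\ez)=\mathbf f-\mathbf G$. Also
\[
(J+\nabla\xi)^T\mathbf G=\nabla(p\circ X+\xi\cdot\mathbf G)-J^T\mathsf H\xi.
\]
So it suffices to solve
\begin{equation}\label{eq:fixed}
\mathcal L\zeta=-\mathcal L\gamma-\PP\big[(J+\nabla\xi)^T\mathbf f+\varrho\,(\nabla\xi)^T\xi_{tt}\big].
\end{equation}
Given $\xi\in\mathcal X$, put $\gamma=-\QQ\mathcal N(\xi)$, solve~\eqref{eq:fixed} by Lemma~\ref{lem:jacobi}, and set $\mathcal T\xi=J(\zeta+\gamma)$.

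To estimate $\mathcal T$, note that for any field $\mathbf a$,
\[
\curl\big((\nabla\xi)^T\mathbf a\big)=\sum_i\nabla a_i\wedge\nabla\xi_i.
\]
Like $\dv\mathcal N(\xi)$, this contains only first derivatives of $\xi$. Now use~\eqref{eq:hodge}, the algebra property of $H^7$, and the embedding $\mathcal X\subset C^1(I;H^8)$. They show that $\mathcal T$ is a polynomial map of degree two on $\mathcal X$. Its constant and linear parts have norm $\lesssim\eps^N$, and its quadratic part has norm $\lesssim1$. For $N$ large and $\eps$ small, $\mathcal T$ is therefore a contraction on the ball of radius $\eps^{N/2}$.

Let $\xi$ be the fixed point. At $t=3$ we have $\xi=-\QQ\mathcal N(\xi)$, and smallness forces $\xi(3)=0$. For large $N$, the field $\xi\circ X^{-1}$ is small in $C^1$. Thus $X+\xi$ is an area-preserving diffeomorphism of class $H^8$. Define
\[
\rho^E=\varrho\circ(X+\xi)^{-1},\qquad \u^E=(X_t+\xi_t)\circ(X+\xi)^{-1}.
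\]
These solve the equations and have the stated regularity. Their density and kinetic energy differ from those of $(\rho,\u)$ by $\lesssim\eps^{N/2}$.
\end{proof}

\subsection{Restoring diffusion}

The solution $(\rho^E,\u^E)$ is now fixed, and constants may depend on it. The last step is a standard stability argument; see~\cite{BSV} for the local theory of such systems.

\begin{Lemma}\label{lem:diff}
For small $\kappa>0$, the system \eqref{eq:mass}--\eqref{eq:mom} has a classical solution $(\rho^\kappa,\u^\kappa)$ on $I\times\Omega$ that equals $(\rho^E,\u^E)$ at $t=3$. It stays within $C\kappa$ of $(\rho^E,\u^E)$ in $L^\infty(I;H^4)$.
\end{Lemma}

\begin{proof}
Put $\vartheta=\rho^\kappa-\rho^E$, $\mathbf v=\u^\kappa-\u^E$ and $\mathbf m=\rho^\kappa\u^\kappa-\kappa\nabla\rho^\kappa$. The equations become
\begin{align*}
\vartheta_t+\u^\kappa\cdot\nabla\vartheta-\kappa\Delta\vartheta={}&-\mathbf v\cdot\nabla\rho^E+\kappa\Delta\rho^E,\\
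\rho^\kappa\mathbf v_t+\mathbf m\cdot\nabla\mathbf v+\nabla\pi={}&(\kappa\nabla\rho^\kappa-\rho^\kappa\mathbf v)\cdot\nabla\u^E\\
&-\vartheta\,(\u^E_t+\u^E\cdot\nabla\u^E+g\ez).
\end{align*}
Here $\u^E_t\in C(I;H^7)$ by the Euler equations, and $\rho_-\le\rho^\kappa\le\rho_+$ by the maximum principle. Let
\[
\mathcal D=\|\vartheta\|_{H^4}^2+\sum_{|\alpha|\le4}\int\rho^\kappa|\partial^\alpha\mathbf v|^2,
\]
and suppose that $\mathcal D\le1$ and $\kappa\le1$. Inverting $\PP\rho^\kappa$ on divergence-free fields in $H^3$ gives $\|\mathbf v_t\|_{H^3}\le C(\mathcal D^{1/2}+\kappa)$.

Apply $\partial^\alpha$ to the equations, and test with $\partial^\alpha\vartheta$ and $\partial^\alpha\mathbf v$. The top order transport terms cancel, since $\dv\u^\kappa=0$ and $\rho^\kappa_t+\dv\mathbf m=0$. The commutator $[\partial^\alpha,\rho^\kappa]\mathbf v_t$ is controlled by $\|\mathbf v_t\|_{H^3}$. Apart from the dissipation, five derivatives of $\vartheta$ occur only in $\kappa[\partial^\alpha,\nabla\rho^\kappa]\cdot\nabla\mathbf v$ and $\kappa\,\partial^\alpha(\nabla\rho^\kappa\cdot\nabla\u^E)$. The usual product estimates give
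\[
\dot{\mathcal D}+2\kappa\|\nabla\vartheta\|_{H^4}^2\le C(\mathcal D+\kappa^2)+C\kappa\|\nabla\vartheta\|_{H^4}\mathcal D^{1/2}.
\]
Hence $\dot{\mathcal D}\le C(\mathcal D+\kappa^2)$. Since $\mathcal D(3)=0$, we get $\mathcal D\le C\kappa^2$ on all of $I$ when $\kappa$ is small.

For existence, solve the density equation exactly, and project the equation for $\mathbf v$ onto divergence-free fields with frequencies at most $n$. The same estimates hold uniformly in $n$, and local compactness gives a solution as $n\to\infty$. It is classical by Sobolev embedding. The velocity is bounded, and $\rho^\kappa(3)=\rho_0$ for large $|z|$. So $\rho^\kappa-\rho_0$ decays exponentially in $|z|$, by comparison.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem~\ref{thm:sharp}}

It suffices to treat $d=2$, since a planar solution is also a solution in higher dimensions. Fix $t_1$. For the approximate solution of Lemma~\ref{lem:approx},
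\[
E_k=\frac1{2[\rho]}\iint\varrho\,\big((DZ)^2+\delta^2(DY)^2\big)\mu\,da\,db,\qquad \bar\rho=\int_\T\varrho\,h\,db.
\]
By~\eqref{eq:h0}, as $\eps\to0$ we have $E_k\to e$ and $s\to s^0$, uniformly for $t\in I$. By Lemmas~\ref{lem:euler} and~\ref{lem:diff}, we can choose $\eps$ and then $\kappa_0$ so that, for every $\kappa\le\kappa_0$, the solution $(\rho^\kappa,\u^\kappa)$ satisfies on $I$
\[
|E_k-e|\le1,\qquad |s-s^0|\le1/t_1,\qquad \kappa gt_1\le1.
\]
By~\eqref{eq:R0}, its density at $t=3$ equals $\rho_0$ for $|z|\ge R_0+1$. Thus $E_p(3)+E_k(3)\le C$, with $C$ independent of $t_1$. The balance~\eqref{eq:balance} and Lemma~\ref{lem:base} now give
\[
E_p(t)=c_*t^4+O(t^3),\qquad \sup_z\left|s-s_*\big(z/(Agt^2)\big)\right|=O(1/t)\qquad(t\in I),
\]
with constants independent of $t_1$. Move the origin of time to $t=3$. If $t_1$ was chosen large enough in terms of $\eta$, all the asserted inequalities hold with $T=t_1-3$.

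It remains to normalize the diffusivity. Multiply lengths by $\lambda$, times and velocities by $\sqrt\lambda$, and the pressure by $\lambda$. This preserves $g$ and the asserted inequalities, and it replaces $\kappa$ by $\lambda^{3/2}\kappa$. With $\lambda=\kappa^{-2/3}$ we obtain a solution with diffusivity $1$, period $L=\delta\kappa^{-2/3}$, and final time
\[
T=(t_1-3)\sqrt{L/\delta}.
\]
As $\kappa$ ranges over $(0,\kappa_0]$, the period takes every sufficiently large value. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

The inequalities~\eqref{eq:alltime} are Lemmas~\ref{lem:energy} and~\ref{lem:per}. On $\mathcal S(t,\eta)$ we have $(t_*/t)^4\le24\eta+g/(c_*t^3)$, so $\worst{t_*/t}=0$. This gives~\eqref{eq:P} and the upper bound in~\eqref{eq:E}.

The first entry in~\eqref{eq:H} follows from $H^2\le2E_p/(3g)$, which is a case of~\eqref{eq:interp}. The second follows from Lemma~\ref{lem:ent} and the value of $\max F$.

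For each $\eta$ and every large $T$, Theorem~\ref{thm:sharp} provides an element of $\mathcal S(T,\eta)$ with $E_p(T)\ge(1-\eta)c_*T^4$. This gives the lower bound in~\eqref{eq:E}. \qed

\subsection{Proof of Theorem~\ref{thm:cross}}

As in~\cite{KMW}, we apply the Poincar\'e inequality in $y$. By~\eqref{eq:entropy}, $\dot H=2\fint|\nabla\chi|^2$, and so
\[
\dot E_k=g\fint(\chi-s)w\le\frac{gL}{2\pi}\Big(\frac{\dot H}2\Big)^{1/2}\Big(\frac{2[\rho]E_k}{\rho_-}\Big)^{1/2}=2(B\dot HE_k)^{1/2},
\]
where $B=g^2L^2A/(8\pi^2(1-A))$. Integration and the Cauchy--Schwarz inequality give $E_k^{1/2}\le E_k(0)^{1/2}+(BtH)^{1/2}$.

We close the estimate with $H\le(2E_p/(3g))^{1/2}$ and $E_p=E_k+gt+O(1)$. The quantity $m=E_p^{1/2}/t$ then satisfies
\[
m\le o(1)+B^{1/2}\Big(\frac2{3g}\Big)^{1/4}m^{1/2}.
\]
Hence $\limsup m^2\le2B^2/(3g)$, which is the stated bound. The bounds on $H$ and $P$ follow from~\eqref{eq:interp} and Lemma~\ref{lem:per}. \qed

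\end{document}
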